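\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Remark}

\def\eps{\epsilon}
\def\coS{\overline{S}}
\def\Prob#1{\mathbf{Pr}\left(#1\right)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Drow}{\Delta_{\rm row}}
\newcommand{\Dcol}{\Delta_{\rm col}}

\title{Optimal Lower Bounds for Sequential Importance\\ Sampling of Binary Contingency Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda found margins for which
sequential importance sampling (SIS), run in a fixed order of the columns or of
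the rows, needs $e^{\Omega(n)}$ trials to count binary tables of side $\Theta(n)$.
We raise this bound to the optimal $e^{\Omega(n^2)}$ and allow SIS to choose among
rows and columns adaptively. We also determine which margins are this hard. They
are exactly those that are far from having equal row sums or equal column sums
once forced rows and columns are deleted. For all margins we find the necessary
number of trials up to a factor $e^{o(n^2)}$. In the other direction, a bounded
number of trials suffices for dense tables with equal column sums. Finally, we
prove the conjecture of Bez\'akov\'a et al.\ on alternating rows and columns.
\end{abstract}

\section{Introduction}

Let $\Omega=\Omega_{\rr,\cc}$ be the set of $0/1$ tables with row sums $\rr$ and
column sums $\cc$. We call $(\rr,\cc)$ the \emph{margins} and always assume
$\Omega\ne\emptyset$. A popular way to estimate $|\Omega|$ is the sequential
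importance sampling (SIS) algorithm of Chen, Diaconis, Holmes and Liu~\cite{CDHL}.

Bez\'akov\'a, Sinclair, \v{S}tefankovi\v{c} and Vigoda~\cite{BSSV} showed that it
can fail. They took $\rr=(1,\dots,1,\lfloor\beta m\rfloor)$ with $m+1$ entries and
$\cc=(1,\dots,1,\lfloor\gamma m\rfloor)$, where $\beta>0$, $\gamma\in(0,1)$ and
$\beta\neq\gamma$. For any fixed order of the columns, or of the rows, SIS then
underestimates $|\Omega|$ by a factor $e^{\Omega(m)}$ even after $e^{\Omega(m)}$
trials. To our knowledge this is still the best lower bound. It leaves three
questions open.
\begin{description}
\item[Size:] The exponent is linear in the side of the table. Can it be linear in
the number of cells?
\item[Design choices:] The examples become easy if each step fills the row or
column of largest residual sum~\cite{BSSV}, or if the sampling weights are
changed~\cite{HM}. Are there examples that survive such repairs?
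\item[Inputs:] For which margins does SIS work?
\end{description}

We first describe the algorithm. A \emph{line} is a row or a column. At any time
the unfilled cells form a subtable $I\times J$, with residual sums $r_i'$ and
$c_j'$. A step picks a line of this subtable and fills it. If the line is column
$j$, then SIS puts $\rho_i=r_i'/|J|$ and draws independent
Bernoulli$(\rho_i)$ variables, $i\in I$, conditioned on having sum $c'_j$. This is
the \emph{conditional Poisson} distribution with weights $\rho_i/(1-\rho_i)$. Rows
are filled symmetrically. A \emph{rule} picks the next line as an arbitrary
function of the entries filled so far. An \emph{order} is a rule that follows a
fixed list of lines, which may mix rows and columns.

Let $\mu(\T)$ be the probability that a trial produces $\T$. The trial has weight
$W=1/\mu(\T)$, or $W=0$ if it gets stuck by conditioning on an impossible sum. The
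estimate $X_t$ is the mean of $t$ independent weights. We write
$\err_t=\E\,\bigl|X_t/|\Omega|-1\bigr|$, and we say that SIS \emph{fails with
exponent $a$} if
\[
\Prob{X_t\ge e^{-a}|\Omega|}\le e^{-a}\qquad\text{for all }t\le e^{a}.
\]

Next we describe the easy inputs. Consider the margins of a real matrix with
entries in $[0,1]$. A line is \emph{trivial} if its sum is $0$ or equals its
length. Such a line is constant, so it can be deleted and the margins updated.
The margins are \emph{reducible} if successive deletions of trivial lines can
leave no cells, or equal row sums, or equal column sums. Let $\dist(\rr,\cc)$ be
the $\ell_1$ distance from $(\rr,\cc)$ to the set of reducible margins with the
same dimensions. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\alpha>0$ such that the following holds for all
large $n$ and all margins with at most $n$ rows and at most $n$ columns.
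\begin{enumerate}[(i)]
\item If $\dist(\rr,\cc)\ge\eps n^2$, then under every rule SIS fails with
exponent $\alpha n^2$.
\item If $\dist(\rr,\cc)\le\alpha n^2$, then some order gives
$\err_t\le e^{-\alpha n^2}$ for all $t\ge e^{\eps n^2}$.
\end{enumerate}
\end{theorem}

The exponent $n^2$ is optimal, because $W\le4^{n^2}$ for all margins and all rules
(Lemma~\ref{lem:step}). We can also identify the constant in front of it. Put
$H(x)=-x\ln x-(1-x)\ln(1-x)$. Among the matrices with entries in $[0,1]$ and
margins $(\rr,\cc)$, let $P$ be the one that maximizes $H(P)=\sum H(P_{ij})$. Write
$\rho^{[s]}=\rho e^s/(1-\rho+\rho e^s)$, and let $D(p\|q)$ be the relative entropy
of two Bernoulli laws. Suppose that a step of an order $\sigma$ fills column $j$
while $I\times J$ is unfilled. Its \emph{cost} is
\[
\inf_{s\in\mathbb R}\ \sum_{i\in I}D\bigl(P_{ij}\,\big\|\,\rho_i^{[s]}\bigr),
\qquad\text{where }\rho_i=\frac1{|J|}\sum_{j'\in J}P_{ij'}.
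\]
The cost of a row step is defined symmetrically. Let $L(\sigma)$ be the total cost
of $\sigma$, and let $\Lambda=\min_\sigma L(\sigma)$.

\begin{theorem}\label{thm:threshold}
For every $\eps>0$ there is $\alpha>0$ such that the following holds for all
large $n$ and all margins with at most $n$ rows and at most $n$ columns. Under
every rule,
\[
\Prob{X_t\ge e^{-\alpha n^2}|\Omega|}\le e^{-\alpha n^2}
\qquad\text{for all }t\le e^{\Lambda-\eps n^2}.
\]
An order attaining $\Lambda$ gives $\err_t\le e^{-\alpha n^2}$ for all
$t\ge e^{\Lambda+\eps n^2}$.
\end{theorem}

In particular, adaptivity saves at most a factor $e^{o(n^2)}$. On the typical
reducible input, much more than Theorem~\ref{thm:main}(ii) is true.

\begin{theorem}\label{thm:regular}
Let $\delta>0$. Suppose that there are $n$ columns, all with the same sum, and
$m\le n/\delta$ rows, with $\sum_i\frac{r_i}n(1-\frac{r_i}n)\ge\delta n$. Then
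column-by-column SIS satisfies $\E W^2\le C|\Omega|^2$, where $C$ depends only on
$\delta$.
\end{theorem}

The \emph{$k$-fold clone} of $(\rr,\cc)$ replaces each line by $k$ lines with $k$
times its sum. For clones there is nothing between the two extremes.

\begin{corollary}\label{cor:clone}
Fix margins $(\rr,\cc)$. If they are reducible, then for every $k$ some order
gives $\err_t=O(t^{-1/2})$ on the $k$-fold clone, uniformly in $k$. Otherwise SIS
on the $k$-fold clone fails with exponent $\Omega(k^2)$ under every rule.
\end{corollary}

Chen et al.\ also gave a version of SIS that never gets stuck, and later authors
changed the weights. Call a step \emph{safe} if every filling of the chosen line
with the correct sum extends to a table. At safe steps the two versions of Chen
et al.\ agree. The next theorem places no restriction on the other steps.

\begin{theorem}\label{thm:robust}
For every $\eps>0$ there is $\alpha>0$ such that, for large $n$, a line-by-line
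sampler with any rule fails with exponent $\alpha n^2$ in each of these cases.
\begin{enumerate}[(i)]
\item The sampler agrees with SIS at safe steps, there are at most $n$ rows and at
most $n$ columns, $\dist(\rr,\cc)\ge\eps n^2$, and all $P_{ij}\in[\eps,1-\eps]$.
\item The table is $n\times n$ with $8\mid n$. Half of the rows and half of the
columns have sum $5n/8$ (heavy), and the others have sum $3n/8$ (light). Each safe
step among the first $\eps n$ is conditional Poisson, with positive weights
satisfying $|w_i/w_{i'}-3|\ge\eps$ for all heavy $i$ and light $i'$.
\end{enumerate}
\end{theorem}

Case (ii) covers the weights used in \cite{CDHL}, \cite{Blanchet} and \cite{HM};
see Remark~\ref{rem:weights}. We also settle two cases that were examined only
experimentally in~\cite{BSSV}. The first removes the hypothesis $\beta\ne\gamma$
from the main theorem of that paper. The second is the conjecture in its
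Section~4.1.

\begin{theorem}\label{thm:equal}
Fix $\beta\in(0,1)$ and let $\rr=\cc=(1,\dots,1,\lfloor\beta m\rfloor)$ have $m+1$
entries. For every order of the columns, or of the rows, SIS fails with exponent
$\Omega(m)$.
\end{theorem}

\begin{theorem}\label{thm:alt}
Let $h=\lfloor m/2\rfloor$, and let $\rr=\cc$ have $h$ entries equal to $h$ and
$m-h$ entries equal to $1$. Suppose that SIS always fills a line of largest
residual sum, with ties broken arbitrarily. There are constants $\alpha,C>0$ such
that, for large $m$,
\[
\Prob{X_t\ge e^{-m/5}|\Omega|}\le e^{-m/5}\qquad\text{for all }t\le e^{\alpha m^{3/2}}.
\]
If ties go to columns, then $\err_t\le(e^{Cm^{3/2}}/t)^{1/2}$. Both claims remain
true if every step is conditioned on the filling extending to a table.
\end{theorem}

Here $|\Omega|=e^{O(m\ln m)}$, so the algorithm needs more trials than there are
tables.

These failures belong to SIS and not to the counting problem, which Markov chain
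methods solve in polynomial time for all margins~\cite{JSV,BBV}. The closest
positive result on SIS is that of Blanchet~\cite{Blanchet}, who bounded the
relative variance of a related sampler on sparse margins. Harrison and
Miller~\cite{HM} reported that the known weights perform poorly on irregular
margins of moderate density, and Theorem~\ref{thm:robust} confirms this
rigorously. Other proposals are based on maximum entropy~\cite{GL} or are
learned~\cite{MF}; we claim no lower bound for them.

We rely on two earlier ideas. Chatterjee and Diaconis~\cite{CD} showed that
importance sampling needs about the exponential of a relative entropy in trials,
provided the log-likelihood ratio is concentrated. Barvinok~\cite{Barvinok} showed
that $P$ describes a uniformly random table. He also found a dichotomy for clones
that resembles ours, concerning the accuracy of the ``independence estimate'' of
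$|\Omega|$~\cite[Section~3.2]{Barvinok}.

Two limitations should be noted. Theorems~\ref{thm:main} and~\ref{thm:threshold}
do not resolve factors $e^{o(n^2)}$, so they do not classify sparse margins. Also,
for the version that never gets stuck we prove Theorem~\ref{thm:main}(i) only
under the extra hypothesis on $P$ in Theorem~\ref{thm:robust}(i).

Section~\ref{sec:prelim} collects three basic lemmas. Section~\ref{sec:main} proves
Theorems~\ref{thm:main}, \ref{thm:threshold} and~\ref{thm:robust}.
Section~\ref{sec:exp} treats the inputs from the experiments of~\cite{BSSV} and
proves the remaining results.

\section{Preliminaries}\label{sec:prelim}

Let $\pi$ be the uniform distribution on $\Omega$, and write $\coS=\Omega\setminus S$.
Unless stated otherwise, tables have at most $n$ rows and at most $n$ columns, and
$C$ denotes a constant that may change from line to line. We use the inequalities
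of Hoeffding, Azuma and McDiarmid freely~\cite{DP}.

Part (a) of the first lemma is essentially Lemma~3 of~\cite{BSSV}. Part (b) is the
truncation argument of~\cite{CD}.

\begin{lemma}\label{lem:size}
Let $S\subseteq\Omega$.
\begin{enumerate}[(a)]
\item For $a>0$ we have $\Prob{X_t\ge a|\Omega|}\le t\mu(S)+\pi(\coS)/a$.
\item If $\mu\ge\pi/B$ on $S$, then $\err_t\le\sqrt{B/t}+2\pi(\coS)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_t=X'+X''$, separating the trials that land in $S$ from those that land in
$\coS$. Then $\Prob{X'\ne0}\le t\mu(S)$ and $\E X''\le|\coS|$, so (a) follows from
Markov's inequality. In (b), $X'$ has mean $|S|$ and variance at most
$B|\Omega|^2/t$, while $\E\,|X''-|\coS||\le2|\coS|$.
\end{proof}

The second lemma compares one step with a product measure. Let $B_\rho$ be the law
of independent Bernoulli$(\rho_i)$ variables.

\begin{lemma}\label{lem:step}
Let $\nu$ be $B_\rho$, on at most $n$ coordinates, conditioned on having sum $c$.
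Then $\nu(x)\ge B_{\rho^{[s]}}(x)$ for all $s$ and all $x$ with sum $c$, and there
is an $s$ with $\nu\le(n+1)B_{\rho^{[s]}}$. Moreover, under any rule, every
$\T\in\Omega$ satisfies
\[
\frac1{\mu(\T)}\le\prod_{\text{lines}}\binom{\text{length of the line}}{\text{sum of the line}}\le4^{n^2}.
\]
\end{lemma}

\begin{proof}
Conditioning $B_{\rho^{[s]}}$ on the sum $c$ gives $\nu$ for every $s$, which proves
the first claim. The law of the sum is log-concave, so $c$ is a mode for some $s$.
The sum then equals $c$ with probability at least $1/(n+1)$.

For the last claim take $s=0$ at every step, and consider a row $i$. The Bernoulli
probabilities of its cells that are filled by column steps are those of revealing,
cell by cell, part of a uniformly random row with sum $r_i$. Their product is
therefore at least the reciprocal of the binomial coefficient of that row. The
same holds for columns.
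\end{proof}

The third lemma records properties of $P$ that are due to, or implicit
in,~\cite{Barvinok}. Let $Q$ be the law of a matrix of independent
Bernoulli$(P_{ij})$ entries.

\begin{lemma}\label{lem:P}
\begin{enumerate}[(a)]
\item $\ln|\Omega|=H(P)+O(n\ln n)$, and $\pi(\T)\le e^{O(n\ln n)}Q(\T)$ for $\T\in\Omega$.
\item For all $i,i',j,j'$,
\begin{equation}\label{eq:rank}
P_{ij}(1-P_{i'j})\cdot(1-P_{ij'})P_{i'j'}=(1-P_{ij})P_{i'j}\cdot P_{ij'}(1-P_{i'j'}).
\end{equation}
\item Any two rows of $P$ are comparable entrywise, and so are any two columns.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ has infinite slope at $0$ and $1$. So a cell with
$P_{ij}\in\{0,1\}$ has that value in every $[0,1]$-matrix with the given margins.
Stationarity of $H$ in the direction $\T-P$ then gives $Q(\T)=e^{-H(P)}$ for
$\T\in\Omega$, and hence $|\Omega|\le e^{H(P)}$.

Deleting trivial lines changes neither $|\Omega|$ nor $H(P)$. When there are none,
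Theorem~1.1 of~\cite{Barvinok} gives
\[
\ln|\Omega|\ge\inf_{u,v}\Bigl(\sum_{i,j}\ln(1+e^{u_i+v_j})-\sum_iu_ir_i-\sum_jv_jc_j\Bigr)-O(n\ln n).
\]
The infimum is at least $H(P)$, since $\ln(1+e^\theta)-p\theta\ge H(p)$. This
proves (a).

For (b) assume $i\ne i'$ and $j\ne j'$. If one side of \eqref{eq:rank} is positive,
we can perturb the four cells by alternating signs without changing the margins.
So all four entries lie in $(0,1)$, and stationarity gives \eqref{eq:rank}. If
$P_{ij}>P_{i'j}$ and $P_{ij'}<P_{i'j'}$, then the left side of \eqref{eq:rank}
exceeds the right side. This proves (c) for rows, and columns are symmetric.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first show that the likelihood ratio of almost every table is determined by the
order in which it was filled. We then decide when the cost of an order can be
small.

\subsection{The cost of an order}

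Fix an order $\sigma$ and a matrix $M$ with entries in $[0,1]$. Each cell $f$ is
filled along one of its two lines; call the other one its \emph{crossing line}.
Let $k_f$ be the number of cells of the crossing line that are unfilled at the
start of that step, including $f$. Let $\rho_f(M)$ be the mean of $M$ over these
cells, and let $\theta_f(M)=\ln(\rho_f/(1-\rho_f))\in[-\infty,\infty]$. With the
convention $0\cdot\infty=0$, put
\begin{align*}
\psi(x,\theta)&=x\ln(1+e^{-\theta})+(1-x)\ln(1+e^\theta),\\
F(M,\sigma)&=\sum_{\text{steps}}\ \inf_{s}\sum_{f\text{ in the step}}\psi\bigl(M_f,\theta_f(M)+s\bigr).
\end{align*}
Then $L(\sigma)=F(P,\sigma)-H(P)$. Let $\sigma_\T$ be the order that a given rule
follows when it produces $\T$. Lemmas~\ref{lem:step} and~\ref{lem:P}(a) give
\begin{equation}\label{eq:ratio}
\ln\frac{\pi(\T)}{\mu(\T)}=F(\T,\sigma_\T)-H(P)+O(n\ln n).
\end{equation}

\begin{lemma}\label{lem:stable}
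For every $\eps>0$ there is $\alpha>0$ such that, for large $n$, the inequality
\[
\max_\sigma|F(M,\sigma)-F(P,\sigma)|\le\eps n^2
\]
holds (a) for all $M$ with $\|M-P\|_1\le\alpha n^2$, and (b) for all but an
$e^{-\alpha n^2}$ fraction of the tables $M\in\Omega$.
\end{lemma}

\begin{proof}
The difficulty is that $\theta_f$ and $s$ are unbounded, so we begin by truncating
them. Let $K\ge2$. Define $F_K$ like $F$, but restrict $s$ to $[-K,K]$ and replace
$\theta_f$ by the nearest point $\bar\theta_f$ of $[-2K,2K]$. We claim that, for
all $M$ and $\sigma$,
\begin{equation}\label{eq:trunc}
|F(M,\sigma)-F_K(M,\sigma)|\le Ce^{-K/2}n^2 .
\end{equation}
Let $u_f=M_f\rho_f^{-1/2}+(1-M_f)(1-\rho_f)^{-1/2}$. If a line has entries
$x_1,x_2,\dots$ in the order of filling, and $a_l=\sum_{l'\ge l}x_{l'}$, then
\[
\sum_l x_l(a_l/n)^{-1/2}\le2\sqrt n\sum_l\bigl(\sqrt{a_l}-\sqrt{a_{l+1}}\bigr)\le2n .
\]
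Applying this to $M$ and $1-M$ on every line gives $\sum_fu_f\le8n^2$.

Replacing a value $s>K$ by $K$ decreases the second term of $\psi$. The first term
becomes at most $M_f\ln(1+e^{-K}/\rho_f)\le e^{-K/2}u_f$, because
$\ln(1+y)\le\sqrt y$. The case $s<-K$ is symmetric. Now let $|s|\le K$ and
$\theta_f<-2K$, so that $\rho_f<e^{-2K}$. Both $\psi(M_f,\theta_f+s)$ and
$\psi(M_f,\bar\theta_f+s)$ are nonnegative and at most
\[
e^{-K}+M_f\ln(1+\rho_f^{-3/2})\le e^{-K}+CM_f\rho_f^{-1/4}\le e^{-K}+Ce^{-K/2}u_f .
\]
The case $\theta_f>2K$ is symmetric. Summing over cells proves \eqref{eq:trunc}.
Fix $K$ so that its right side is at most $\eps n^2/3$.

The function $\psi(x,\theta)=\ln(1+e^\theta)-x\theta$ is $1$-Lipschitz in $\theta$,
and $\bar\theta_f$ is $4e^{2K}$-Lipschitz in $\rho_f$. Hence
$|F_K(M,\sigma)-F_K(P,\sigma)|\le R_\sigma(M)$, where
\begin{align*}
R_\sigma(M)={}&4e^{2K}\sum_f|\rho_f(M)-\rho_f(P)|\\
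&+\sum_{\text{steps}}\Bigl(\Bigl|\sum_{f}\bar\theta_f(P)(M_f-P_f)\Bigr|
+K\Bigl|\sum_{f}(M_f-P_f)\Bigr|\Bigr),
\end{align*}
and the inner sums run over the cells of the step. Suppose that a cell $g$ is the
$p$-th last to be filled in its row and the $p'$-th last in its column, with ties
broken arbitrarily. The means $\rho_f$ along its row that involve $g$ have distinct
denominators $k_f\in[p,n]$, and similarly along its column. So $R_\sigma$ is
$b_g$-Lipschitz in $M_g$, where
\[
b_g=3K+4e^{2K}\Bigl(2+\ln\frac np+\ln\frac n{p'}\Bigr),\qquad\sum_gb_g^2\le Ce^{4K}n^2 .
\]
Since $R_\sigma(P)=0$, we get $R_\sigma(M)\le Ce^{2K}n\|M-P\|_1^{1/2}$ by
Cauchy--Schwarz. This proves (a).

For (b), bounding each absolute value by its standard deviation under $Q$ gives
\[
\E_QR_\sigma\le4e^{2K}\sum_fk_f^{-1/2}+6Kn^{3/2}\le Ce^{2K}n^{3/2}.
\]
By McDiarmid's inequality, $Q(R_\sigma>\eps n^2/3)\le e^{-2\alpha n^2}$ for some
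$\alpha>0$. There are at most $(2n)!$ orders. A union bound and
Lemma~\ref{lem:P}(a) each lose only a factor $e^{O(n\ln n)}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Apply Lemma~\ref{lem:stable}(b) with $\eps/4$. It gives a set $S$ with
$\pi(\coS)\le e^{-\alpha'n^2}$ on which, by \eqref{eq:ratio},
\[
\Bigl|\ln\frac{\pi(\T)}{\mu(\T)}-L(\sigma_\T)\Bigr|\le\frac{\eps n^2}2 .
\]
So $\mu(S)\le e^{-\Lambda+\eps n^2/2}$ under every rule. For a minimizing order we
have $\mu\ge\pi e^{-\Lambda-\eps n^2/2}$ on $S$. Now use Lemma~\ref{lem:size},
with $a=e^{-\alpha'n^2/2}$ in part (a).
\end{proof}

\subsection{Irregular submatrices}

For a submatrix $I\times J$ of $P$, let $\Drow$ be the mean absolute difference
between the averages of two independent uniformly random rows. Define $\Dcol$
similarly. Call $I\times J$ an \emph{$\eps$-core} if $\Drow,\Dcol\ge\eps$ and, on
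each of its lines, both $P$ and $1-P$ have sum at least $\eps n$. In that case
$|I|,|J|\ge2\eps n$. The next lemma shows that SIS is wrong by a constant, on a
constant fraction of the cells, whenever it fills a line of a nearly intact core.

\begin{lemma}\label{lem:core}
Let $I\times J$ be an $\eps$-core. Suppose that fewer than $\eps^3n/4$ of its lines
have been chosen, that $I_*\times J_*$ is unfilled, and that $j\in J\cap J_*$. Let
$\rho_i$ be the mean of row $i$ of $P$ over $J_*$. Then for all
$\tilde\rho\in[0,1]^{I_*}$ and all $s$,
\begin{equation}\label{eq:core}
\sum_{i\in I_*}\Bigl(|P_{ij}-\tilde\rho_i^{[s]}|+|\rho_i-\tilde\rho_i|\Bigr)\ge\frac{\eps^{12}n}8 .
\end{equation}
The same holds for rows. Consequently $\Lambda\ge\eps^{27}n^2/128$.
\end{lemma}

\begin{proof}
For rows $i,i'$ put $a_j=P_{ij}(1-P_{i'j})$ and $b_j=(1-P_{ij})P_{i'j}$, so that
$a_j-b_j=P_{ij}-P_{i'j}$. If $A$ and $B$ are the means of $a$ and $b$ over any set
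of columns, then \eqref{eq:rank} gives
\begin{equation}\label{eq:AB}
a_jB=b_jA .
\end{equation}

We first show that no line of the core is nearly constant. Take the means over
$J$, and let $\bar\rho_i$ be the mean of row $i$ over $J$. By \eqref{eq:AB},
$(a_j-b_j)(A+B)=(a_j+b_j)(A-B)$. Since $A+B\le1$,
\[
|P_{ij}-P_{i'j}|\ge(a_j+b_j)\,|\bar\rho_i-\bar\rho_{i'}| .
\]
Let $\lambda\in[\eps,1-\eps]$ be the mean of column $j$ over $I$. Draw $i,i'\in I$
independently, with probabilities proportional to $P_{ij}$ and $1-P_{i'j}$, and
put $U=\bar\rho_i$ and $V=\bar\rho_{i'}$. The mean of a uniformly random row is
distributed as a mixture of $U$ and $V$. So the triangle inequality gives
$\Drow\le2\E|U-V|$, and
\[
\frac1{|I|^2}\sum_{i,i'\in I}|P_{ij}-P_{i'j}|\ge2\lambda(1-\lambda)\E|U-V|\ge\frac{\eps^2}2 .
\]
Removing the chosen rows lowers the sum by at most $\eps^3n|I|/2\le\eps^2|I|^2/4$.
The argument applies equally to rows, so for $j\in J$ and $i\in I$ we have
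\begin{equation}\label{eq:spread}
\sum_{l,l'\in I\cap I_*}|P_{lj}-P_{l'j}|\ge\eps^4n^2,\qquad
\sum_{l,l'\in J\cap J_*}|P_{il}-P_{il'}|\ge\eps^4n^2 .
\end{equation}

Next we show that rows are positively correlated. Let $i,i'\in I\cap I_*$, let $X$
and $Y$ be their entries in a uniformly random column of $J_*$, and let
$\kappa=\operatorname{Cov}(X,Y)$. By Lemma~\ref{lem:P}(c) the events $X>x$ and $Y>y$
are nested. Write $p(x)$ and $q(y)$ for their probabilities. Then
\begin{align*}
\kappa&=\iint\bigl(\min(p,q)-pq\bigr)\,dx\,dy\ge\int p(1-p)\,dx\int q(1-q)\,dy\\
&=\tfrac14\,\E|X-X'|\;\E|Y-Y'|\ge\eps^8/4 ,
\end{align*}
where $X',Y'$ are independent copies and the last step uses \eqref{eq:spread}.

Finally, consider
\[
\Phi(x,y,u,v)=x(1-y)(1-u)v-(1-x)yu(1-v).
\]
It is $1$-Lipschitz in each variable on $[0,1]^4$, and
$\Phi(u^{[s]},v^{[s]},u,v)=0$. Take the means $A,B$ over $J_*$. Then
$\rho_i(1-\rho_{i'})=A+\kappa$ and $(1-\rho_i)\rho_{i'}=B+\kappa$, so \eqref{eq:AB}
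gives
\[
\Phi(P_{ij},P_{i'j},\rho_i,\rho_{i'})=a_j(B+\kappa)-b_j(A+\kappa)=\kappa(P_{ij}-P_{i'j}).
\]
Hence the terms $i$ and $i'$ of \eqref{eq:core} add up to at least
$\frac14\eps^8|P_{ij}-P_{i'j}|$. Summing over pairs and using \eqref{eq:spread}
proves \eqref{eq:core}.

Take $\tilde\rho=\rho$. Since $D(p\|q)\ge2(p-q)^2$, the step costs at least
$\eps^{24}n/32$. Every order chooses all of $I$ or all of $J$, so it has at least
$\eps^3n/4$ such steps. All other costs are nonnegative.
\end{proof}

\subsection{Arbitrary margins}

By Lemma~\ref{lem:P}(c), the $\ell_1$ distance between two columns of a submatrix
of $P$ equals the difference of their sums. If $\bar P$ is obtained on $I\times J$
by replacing each entry with its row mean over $J$, it follows that
\begin{equation}\label{eq:avg}
\sum_{I\times J}|P_{ij}-\bar P_{ij}|\le|I||J|\,\Dcol .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
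Let $\eta=\eps/7$. As long as possible, pick a line on whose remaining cells $P$,
or $1-P$, has sum less than $\eta n$. Round these entries to $0$, or to $1$, and
delete the line. This changes $P$ by at most $2\eta n^2$ in $\ell_1$.

Suppose that what remains is not an $\eta$-core. Then it has no cells, or
$\Dcol<\eta$, or $\Drow<\eta$. By \eqref{eq:avg} or its transpose, a further change
of at most $\eta n^2$ produces a matrix with reducible margins. This gives
$\dist(\rr,\cc)\le6\eta n^2$, a contradiction. So $P$ has an $\eta$-core.
Lemma~\ref{lem:core} and Theorem~\ref{thm:threshold} complete the proof.
\end{proof}

For the converse we must pass from closeness of margins to closeness of matrices.
We use a layering argument like the one for acyclic flows in~\cite{KL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $M$ have reducible margins within distance $\alpha n^2$ of $(\rr,\cc)$, where
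$\alpha\le1$. Suppose that its reduction deletes $p$ lines and leaves
$I\times J$, which without loss of generality is empty or has equal column sums.
Give the $l$-th deleted line the label $y=p+1-l$ if it was all ones when deleted,
and $y=-(p+1-l)$ if it was all zeros. Give the other lines the label $0$.

Outside $I\times J$, the sum $y_i+y_j$ is positive where $M_{ij}=1$ and negative
where $M_{ij}=0$. Inside, it is zero. Therefore
\[
\sum_{i,j}|M_{ij}-P_{ij}|\,|y_i+y_j|=\sum_{i,j}(M_{ij}-P_{ij})(y_i+y_j)\le2n\cdot\alpha n^2 ,
\]
because the middle expression depends only on the margins. The nonzero values
$|y|$ are distinct integers, so at most $3\sqrt\alpha\,n^2$ cells outside
$I\times J$ have $|y_i+y_j|\le\sqrt\alpha\,n$. Hence $M$ and $P$ differ by at most
$5\sqrt\alpha\,n^2$ in $\ell_1$ outside $I\times J$. Their column sums inside
$I\times J$ then differ by at most $6\sqrt\alpha\,n^2$ in $\ell_1$, which gives
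$|I||J|\Dcol\le12\sqrt\alpha\,n^2$.

Let $M'$ equal $\bar P$ on $I\times J$ and $M$ elsewhere. By \eqref{eq:avg},
$\|M'-P\|_1\le17\sqrt\alpha\,n^2$. Let $\sigma$ list the deleted lines and then the
columns of $J$. Then $F(M',\sigma)=H(M')$: let $s\to\pm\infty$ on the deleted lines,
and take $s=0$ on the others. By Lemma~\ref{lem:stable}(a) and the uniform
continuity of $H$ on $[0,1]$, we get $L(\sigma)=F(P,\sigma)-H(P)\le\eps n^2/2$ when
$\alpha$ is small. Now apply Theorem~\ref{thm:threshold} with $\eps/2$.
\end{proof}

\subsection{Other samplers}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
In case (ii), $P_{ij}$ is $3/4$, $1/2$ or $1/4$ according as two, one or none of
its lines are heavy. Indeed, this matrix has the right margins and its log-odds
have the form $u_i+v_j$. So in both cases we may assume that
$P_{ij}\in[\eps,1-\eps]$ and that both dimensions are at least $\eps n/2$. (In case
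(i) the latter follows by comparison with the zero margins.)

Let $\eta>0$ be small in terms of $\eps$, and suppose that at most $\eta n$ lines
have been filled with the correct sums, leaving $I\times J$. The residual sums
exceed the corresponding sums of $P$ by numbers $d_i,d'_j\in[-\eta n,\eta n]$. The
matrix
\[
P_{ij}+\frac{d_i}{|J|}+\frac{d'_j}{|I|}-\frac{\sum_l d_l}{|I||J|}
\]
has the residual margins and entries in $[0,1]$. By integrality of flows, a $0/1$
completion exists. So the first $\lfloor\eta n\rfloor$ steps are safe.

Each of these steps therefore conditions some $B_{\tilde\rho}$ on its sum. We claim
that there is $\zeta=\zeta(\eps)>0$ such that, for every $s$, the vector
$\tilde\rho^{[s]}$ is at $\ell_1$ distance at least $\zeta n$ from the corresponding
line of $P$.

In case (i), \eqref{eq:avg} and its transpose give $\Drow,\Dcol\ge\eps/2$, so the
whole matrix is an $(\eps^2/2)$-core. Also $|\tilde\rho_i-\rho_i|=O(\eta/\eps)$, so
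the claim follows from \eqref{eq:core}. In case (ii), choose $n/4$ disjoint pairs
of a heavy and a light crossing line. On each pair the odds ratio is $3$ for $P$,
and it is $w_i/w_{i'}$ for $\tilde\rho^{[s]}$. By continuity, each pair contributes
at least a constant.

Let $\nu$ be the law of the step, and let $Q'$ be the law of the same cells under
$Q$. We have $\sqrt{pq}+\sqrt{(1-p)(1-q)}\le e^{-(p-q)^2/2}$, so
Lemma~\ref{lem:step} gives
\[
\sum_x\sqrt{\nu(x)Q'(x)}\le\sqrt{n+1}\,e^{-\zeta^2n/2}.
\]
At any later step this sum is at most $1$. The bounds hold for every history, so
they multiply. With Lemma~\ref{lem:P}(a) we obtain
\[
\sum_{\T\in\Omega}\sqrt{\mu(\T)\pi(\T)}\le e^{-\eta\zeta^2n^2/2+O(n\ln n)} .
\]
For $S=\{\T:\mu(\T)\le\pi(\T)\}$, the left side bounds both $\mu(S)$ and
$\pi(\coS)$. Now apply Lemma~\ref{lem:size}(a).
\end{proof}

\begin{note}\label{rem:weights}\rm
At the first step on the instance of Theorem~\ref{thm:robust}(ii), the ratio of a
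heavy weight to a light weight has the following limits.
\begin{itemize}
\item The weights $r_i/(n-r_i)$ of~\cite{CDHL} give $25/9$.
\item The weights $r_i\exp\bigl(r_i\sum_jc_j(c_j-1)/(\sum_jc_j)^2\bigr)$
of~\cite{Blanchet} give $\frac53e^{17/64}\approx2.17$.
\item The weights that~\cite{HM} derives from the formula of~\cite{CGM} give
$\frac{25}9e^{1/16}\approx2.96$.
\item The weights that~\cite{HM} derives from the formula of~\cite{GMW}, which are
exact on the examples of~\cite{BSSV}, give $\frac53e^a$ with $a$ rational. This is
because the exponent in that formula is a rational function of power sums of the
margins.
\end{itemize}
None of these limits is $3$, since $\ln(9/5)$ is irrational. Up to $o(1)$, each
ratio is a continuous function of the residual margins and dimensions divided by
$n$. It therefore stays away from $3$ during the first $\eps n$ steps, for small
$\eps$.
\end{note}

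\section{The Experimental Instances}\label{sec:exp}

\subsection{Equal column sums}

In this subsection $\pi$ is the numerical constant. Let $S$ be a sum of
independent Bernoulli variables, with variance $v$. We need the local estimates
\begin{equation}\label{eq:llt}
\max_l\Prob{S=l}\le\frac{e^{C/(v+1)}}{\sqrt{2\pi(v+1)}},\qquad
\Prob{S=\E S}\ge\frac{e^{-C/(v+1)}}{\sqrt{2\pi(v+1)}}\quad\text{if }\E S\in\mathbb Z.
\end{equation}
For large $v$ they follow by Fourier inversion. The characteristic function of
$S-\E S$ has modulus at most $e^{-v(1-\cos\tau)}$, and for $|\tau|\le v^{-1/3}$ its
real part is $e^{-v\tau^2/2}(1+O(v\tau^4+v^2\tau^6))$. For bounded $v$ the first
estimate is trivial. The second then follows from Chebyshev's inequality, since an
integer mean is a mode~\cite{Darroch}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Constants may depend on $\delta$, and we may assume that $n$ is large. Let $c$ be
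the common column sum. When $k$ columns remain, the numbers $\rho_i=r_i'/k$ add up
to $c$, so SIS does not get stuck. Let $v_k=\sum_i\rho_i(1-\rho_i)$, and let
$\phi_k$ be the probability of the sum $c$ under $B_\rho$. The Bernoulli
probabilities along row $i$ multiply to $\binom n{r_i}^{-1}$, so
\[
W=\prod_i\binom n{r_i}\prod_{k=2}^n\phi_k .
\]
By \eqref{eq:llt}, $W$ is essentially a function of the $v_k$. We show that these
evolve almost as a martingale.

Let $x$ be the column that is drawn when $k$ remain. Put
$Y_k=\sum_i\rho_i(x_i-\rho_i)$ and $V_k=kv_k/(k-1)$. Expanding, and using
$x_i^2=x_i$ and $\sum_i(x_i-\rho_i)=0$, gives
\[
V_{k-1}=V_k+a_kY_k,\qquad a_k=\frac{2k}{(k-1)(k-2)}\le\frac9k\qquad(k\ge3).
\]
Condition on the past and let $|\theta|\le1$. Tilting $B_\rho$ by $e^{\theta Y_k}$
changes the variance of each coordinate by a factor between $e^{-|\theta|}$ and
$e^{|\theta|}$. The conditional mean $\E e^{\theta Y_k}$ equals the mean under
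$B_\rho$, multiplied by the ratio of the tilted to the untilted probability of the
sum $c$. So \eqref{eq:llt} gives
\[
\ln\E e^{\theta Y_k}\le C\bigl(\theta^2v_k+|\theta|+1/(v_k+1)\bigr).
\]
Taking $\theta=\pm1/(v_k+1)$ and applying Jensen's inequality shows that
$|\E Y_k|\le C$. Independent Bernoulli variables conditioned on their sum are
negatively associated~\cite{JP}. As all $\rho_i\in[0,1]$, it follows that for every
real $\theta$, conditionally on the past,
\begin{equation}\label{eq:subg}
\E e^{\theta Y_k}\le e^{C|\theta|+\theta^2m/8}.
\end{equation}

Put $u_k=V_k/V_n-1=\sum_{l>k}a_lY_l/V_n$, and note that $V_n\ge\delta n$. We have
\[
\ln\phi_k=-\tfrac12\ln\bigl(2\pi(1-1/k)V_n\bigr)-\tfrac12u_k+O\bigl(1/n+u_k^2\ln n\bigr).
\]
For $|u_k|\le1/2$ this is \eqref{eq:llt} and Taylor's theorem. For $|u_k|>1/2$ it
holds because $|\ln\phi_k|=O(\ln n)$. Hence $\ln W=w_0+U+R$, where $w_0$ is
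deterministic,
\[
U=-\frac1{2V_n}\sum_{l=3}^n(l-2)a_lY_l,\qquad |R|\le C+C\ln n\sum_{k=2}^nu_k^2 .
\]
The coefficients in $U$ are $O(1/n)$, so \eqref{eq:subg} gives $\E e^{\pm4U}\le C$.
It also gives
\[
\ln\E e^{\theta u_k}\le\frac{C|\theta|\ln(n/k)}n+\frac{C\theta^2}{kn}
\le\frac{C|\theta|}{\sqrt{kn}}+\frac{C\theta^2}{kn}.
\]
So $\E\exp(bknu_k^2)\le2$ for some constant $b>0$. Let $G=\sum_{k=2}^n1/k\le\ln n$.
Convexity of the exponential, with weights $1/(kG)$, yields
\[
\E\exp\Bigl(\frac{bn}G\sum_ku_k^2\Bigr)\le2,
\]
and therefore $\E e^{4|R|}\le C$. Cauchy--Schwarz now gives $\E W^2\le Ce^{2w_0}$,
and Jensen's inequality gives $|\Omega|=\E W\ge e^{w_0-C}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clone}]
Deleting trivial lines preserves equality of the row sums, and of the column sums.
So if the margins are reducible, we can reduce them until no cells remain, or until
no line is trivial and, say, the column sums are equal. SIS fills the clones of the
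deleted lines deterministically, and Theorem~\ref{thm:regular} applies to the rest.

Otherwise, deleting trivial lines until none is left gives a nonempty subtable with
unequal row sums and unequal column sums. Its clone is an $\eps$-core, with
$n=\Theta(k)$ and $\eps$ independent of $k$. Apply Lemma~\ref{lem:core} and
Theorem~\ref{thm:threshold}.
\end{proof}

\subsection{Row and column sums $(1,\dots,1,d)$}

When $\beta=\gamma$, the discrepancy used in~\cite{BSSV} vanishes at the first
column. It reappears in the middle of the run.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By symmetry, consider an order of the columns. Let $d=\lfloor\beta m\rfloor$, and
call the two lines of sum $d$ heavy. Let $S$ be the set of tables in which, for
every $i$, the first $i$ cells of the heavy row contain $\beta i\pm\eta m$ ones. In
a uniform table, given the corner entry, the other ones of the heavy row form a
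uniformly random subset. So $\pi(\coS)\le e^{-\Omega(m)}$ for any fixed $\eta>0$.

Consider a run that is so far consistent with $S$. Suppose it is about to fill a
light column, with $k\in[m/4,3m/4]$ columns left. Let $\chi=1$ if the heavy column
is unfilled, and $\chi=0$ otherwise. The heavy row has residual sum
$d'=\beta k\pm(\eta m+2)$, and $k-d'+(d-1)\chi$ light rows have residual sum $1$.
So the heavy row receives the $1$ with probability
\[
\frac{\beta}{\beta+(1-\beta)(1-\beta+\chi\beta m/k)}+O(\eta)+o(1).
\]
The fraction is at least $\beta+2\zeta$ if $\chi=0$, and at most $\beta-2\zeta$ if
$\chi=1$, for some $\zeta=\zeta(\beta)>0$. Take $\eta\le\zeta/20$ so small that the
error terms are below $\zeta$.

On one side of the heavy column there are at least $m/5$ consecutive columns in
this range of $k$. For a table in $S$, the number of ones that the heavy row has in
these columns differs from the sum of their conditional probabilities by at least
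$\zeta m/5-2\eta m\ge\zeta m/10$. Azuma's inequality gives
$\mu(S)\le e^{-\Omega(m)}$, and Lemma~\ref{lem:size}(a) finishes the proof.
\end{proof}

\subsection{Alternating Rows and Columns}

Call the lines of sum $h$ heavy, and their $h\times h$ intersection the
\emph{block}. A typical table has about one zero in each line of the block. SIS
tries to put about $\sqrt h$ zeros in each of the first lines that it fills.

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\ell=m-h\in\{h,h+1\}$. A heavy line has as many ones outside the block as it
has zeros inside. Consider a set of $z$ zeros in the block, with $a_i$ in row $i$
and $b_j$ in column $j$. It occurs in no table if $z>\ell$, and otherwise in exactly
\[
\frac{\ell!^2}{(\ell-z)!\,\prod_i a_i!\,\prod_j b_j!}\le\ell!^2
\]
tables. Permutation patterns attain equality, so
$h!\,\ell!^2\le|\Omega|\le e^{O(h\ln h)}$.

Let $S$ be the set of tables in which any $\eps h$ or fewer heavy lines cover fewer
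than $h/2$ zeros of the block. With $g=\lceil h/2\rceil$, the number of zero sets
that violate this condition is at most
\[
4^h\binom{\lfloor\eps h^2\rfloor}g\sum_{z\le\ell-g}\binom{h^2}z
\le4^h(2e\eps h)^g(3eh)^{\ell-g}\le(C\sqrt\eps)^h\,h! .
\]
Fix $\eps\le1/10$ so small that this gives $\pi(\coS)\le e^{-h}$.

Let $\T\in\Omega$ lie in $S$, and follow the first $\tau=\lfloor\eps h\rfloor$ steps
of the run that produces it. Unfilled heavy lines have residual sum at least
$h-\tau>1$, so all these steps fill heavy lines. Consider one that fills a column;
rows are symmetric. Suppose that $z_0<h/2$ zeros have been placed in the block, $z$
of them in this column. There are $h'\ge0.9h$ unfilled heavy rows, and each has
weight in $(0,2]$. There are $\ell'\ge\ell-z_0+z\ge h/2+z$ light rows with residual
sum $1$, and each has weight at least $1/(2h)$.

A filling with $y$ zeros in heavy rows has $y+z$ ones in light rows. Let $w(y)$ be
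the total weight of such fillings, and let $x_0=\lfloor\sqrt h/10\rfloor$. Moving a
$1$ from a heavy row to a light row and double counting, we get for $y+z<x_0$
\[
\frac{w(y+1)}{w(y)}\ge\frac{(h'-y)(\ell'-y-z)}{4h\,(y+1)(y+z+1)}\ge\frac{h/32}{x_0^2}>e .
\]
If $\T$ has $x=y+z\le x_0$ ones in the light part of this column, then its filling
has probability at most $w(y)/w(x_0-z)\le e^{x-x_0}$. The bound $e^{x-x_0}$ is
trivial for $x>x_0$. It also survives conditioning on extendability. Indeed, the
fillings counted by $w(x_0-z)$ bring the number of zeros in the block to at most
$h/2+x_0\le\ell$, so they can be completed with ones in the rest of the block.

The values of $x$ over the $\tau$ steps add up to at most $2\ell$. Hence
\[
\mu(S)\le|\Omega|\,e^{2\ell-\tau x_0}=e^{-\Omega(m^{3/2})},
\]
and Lemma~\ref{lem:size}(a) with $a=e^{-h/2}$ proves the lower bound.

For the upper bound, let ties go to columns. The first $h$ steps then fill the
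heavy columns. When $k$ of these remain, each heavy row has weight in $[k/\ell,m]$,
and each available light row has weight in $[1/m,1/\ell]$. Relative to the filling
with no zeros in the block, a filling with $y$ such zeros has weight in
$[m^{-2y},k^{-y}]$. The total relative weight is at most
\[
\sum_y\binom hy\binom\ell yk^{-y}\le e^{2\sqrt{h\ell/k}} .
\]
For any table, these $h$ steps therefore have probability at least
$m^{-2\ell}e^{-4h\sqrt\ell}$. Only $\ell$ ones remain to be placed, so by
Lemma~\ref{lem:step} the other steps have probability at least $m^{-2\ell}$. Thus
$\mu(\T)\ge e^{-Cm^{3/2}}$ for all $\T\in\Omega$, and conditioning on extendability
only increases $\mu(\T)$. Apply Lemma~\ref{lem:size}(b) with $S=\Omega$.
\end{proof}

\end{document}
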